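# Atomic Composition of Radiation Fields: The Sharp Inverse Strichartz Theorem for Waves

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how strongly a wave must correlate with a single moving wavelet if its conformally invariant space-time norm is large. For the wave equation in $d\ge2$ space dimensions, the inequality
$$\|u\|_{L^{2(d+1)/(d-1)}}\le C\,\|u\|^{1-\theta}\sup_z|\langle\psi_z,u\rangle|^\theta$$
holds for every $\theta<1/d$ and fails for every $\theta>1/d$. Here $\|u\|$ is the conformal Hilbert norm and the $\psi_z$ are the normalized wavelets labeled by complex space-time. The argument has four parts. **(1)** Decoupling and a pruning procedure bound a wave on a finite set in terms of its largest wavelet coefficient and the number of light-like pairs in the set. **(2)** The energy flux through light cones limits the number of such pairs, which gives the inequality on large balls. **(3)** A clustering argument in complex space-time makes it global. **(4)** A count of sign patterns shows that the exponent cannot be raised. As a consequence, the electromagnetic field radiated by any current in $L^{4/3}(\mathbf R^4)$ is a sum of $N$ Doppler-shifted electromagnetic wavelets up to an error $O(N^{-1/6+\varepsilon})$, and the exponent $1/6$ is optimal.

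## 1. Introduction

This paper concerns the number of wavelets needed to compose a wave. Kaiser [13] attached a solution of Maxwell's equations to each point $z=x+iy$ of complex space-time with $y$ time-like. The point $x$ is its focus, and $y$ determines its scale, helicity and velocity. He showed that the wavelets at rest already resolve the identity. He also suggested that the moving ones should give more economical representations of waves emitted by moving objects. We prove a quantitative form of this suggestion, with the best exponent, for all currents in the scale-invariant class $L^{4/3}$.

The question is dual to a basic one about the Strichartz inequality [19]. That inequality bounds the norm of a wave in $L^q(\mathbf R^{1+d})$, $q=2(d+1)/(d-1)$, by the $\dot H^{1/2}$ norm $\|u\|$ of its data. An *inverse* Strichartz theorem says that the two can be comparable only if $u$ contains a concentrated piece:
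$$\|u\|_q\le C\,\|u\|^{1-\theta}B(u)^\theta,\qquad B(u)=\sup_z|\langle\psi_z,u\rangle|.\tag{1.1}$$
Statements of this kind underlie profile decompositions for critical dispersive equations; see Bourgain [3] and Bahouri and Gérard [1]. For the conformal wave estimate, a refinement detecting concentration, and the resulting profile decomposition with Lorentz boosts, are due to Ramos [18]. Candy [6] treats the Klein–Gordon equation. These works obtain some positive exponent from bilinear estimates such as those of Wolff [23] and Tao [21]. For two transversal waves, interpolating the sharp bilinear estimate with $L^\infty$ gives $\theta=4/(d+1)^2$.

We show that **the threshold in (1.1) is $\theta=1/d$, in every dimension $d\ge2$.** The endpoint itself is left open.

The one deep input is the decoupling theorem of Bourgain and Demeter [4]. We also borrow several ideas, with proofs in the forms needed here.

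- Lemma 2 is a weighted form of the refined decoupling of Guth, Iosevich, Ou and Wang [10]. Such forms are due to Carbery, Iliopoulou and Wang [7]. For the cone see Harris [12] and Ortiz [16].
- The two-ends dichotomy and the use of light cones come from [21, 23].
- Pruning from scale to scale comes from Guth, Maldague and Wang [11].
- The reduction to transversal waves is that of Bourgain and Guth [5].
- The clustering is modeled on Tao's use of sparse balls [20].

In Sections 2 and 3 we introduce the scalar wavelets and their compact realization. Section 4 derives the weighted decoupling inequality, and Section 5 the estimate by light-like pairs. In Section 6 we prove (1.1) locally, and in Section 7 globally (Theorem 3). Section 8 gives the rate of atomic composition and its optimality (Theorem 4). Section 9 treats Maxwell's equations (Theorem 5).

## 2. The Scalar Wavelets

Put $n=d+1$ and $\nu=(d-1)/2$, so that $q\nu=n$ and $2/q+2/n=1$. Points of space-time are $x=(t,\mathbf x)$, with Lorentz square $x^2=t^2-|\mathbf x|^2$ and Euclidean length $|x|$. Let $e_0=(1,\mathbf 0)$. The Hilbert space $\mathcal H$ consists of the waves
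$$u(x)=\int_{\mathbf R^d}e^{i(t|\xi|-\mathbf x\cdot\xi)}f(\xi)\,\frac{d\xi}{|\xi|},\qquad\|u\|^2=\int|f|^2\frac{d\xi}{|\xi|}.\tag{2.1}$$
Inner products are linear in the second entry. We use the Strichartz inequality $\|u\|_q\lesssim\|u\|$ freely. Constants implied by $\lesssim$ may depend on fixed parameters such as $\varepsilon$. Constants $C,c>0$ occurring in exponents depend only on $d$.

Each $u$ extends analytically to the tube $\mathcal T=\{x+iy:y_0>|\mathbf y|\}$. There $u(z)=\langle k_z,u\rangle$, with $k_z(z')=c_d(-(z'-\bar z)^2)^{-\nu}$. The wavelets are $\psi_z=k_z/\|k_z\|$, so that
$$B(u)=\text{const}\cdot\sup_{\mathcal T}\,(y^2)^{\nu/2}|u(x+iy)|,\qquad B(u)\le\|u\|.\tag{2.2}$$
Let $\mathcal G$ be the group of maps $u(x)\mapsto\lambda^\nu u(\lambda Lx+a)$, with $\lambda>0$ and $L$ an orthochronous Lorentz transformation. It permutes the wavelets transitively and preserves $\|u\|$, $\|u\|_q$ and $B(u)$.

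A wave has *unit frequency* if $f$ is supported in a fixed annulus $|\xi|\approx1$. An *$s$-bump at* $e\in S^{d-1}$, $s\le1$, is a smooth function $0\le\varphi\le1$ on the sphere, supported within distance $s$ of $e$, whose derivatives of order $j$ are $O(s^{-j})$. Let $u_\varphi$ be obtained by multiplying $f$ by $\varphi(\xi/|\xi|)$. If $u$ has unit frequency, then
$$B(u_\varphi)\le C_0B(u),\qquad\|u_\varphi\|_\infty\lesssim s^\nu B(u).\tag{2.3}$$
Indeed, after a radial cutoff the multiplier is a smooth bump on a $1\times s\times\dots\times s$ box. Its kernel is therefore bounded in $L^1$, and $B$ is translation invariant. For the second bound choose $y$ with
$$y_0|\xi|-\mathbf y\cdot\xi=|\xi|+s^{-2}(|\xi|-e\cdot\xi).$$
Then $y^2\approx s^{-2}$, and the multiplier times $e^{y_0|\xi|-\mathbf y\cdot\xi}$ is again such a bump. Now apply (2.2).

Given scales $s_1>s_2>\dots$, fix for each $j$ a partition of unity by $s_j$-bumps with $s_j/2$-separated centers. A *piece* $\tau$ of level $j$ is a choice of one bump from each of the first $j$ partitions, with nonzero product. Let $u_\tau$ be the wave cut out by this product, and $e_\tau$ the center of the last factor. At level $0$ we take $u$ itself, with an arbitrary direction. Each $u_\tau$ is the sum of its children, and $\sum_\tau\|u_\tau\|^2\le\|u\|^2$ on every level.

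## 3. Localization in Complex Space-Time

We recall the Cayley transform of $\mathcal T$ [8]. Its boundary form is the Penrose map, used for Strichartz inequalities in [9]. Put
$$Q(z)=-(z+ie_0)^2,\qquad w(z)=\frac{(1+z^2,\,2\mathbf z)}{Q(z)},\qquad h(w,w')=1-2w\cdot\bar w'+(w\cdot w)\overline{(w'\cdot w')},$$
where the dot is the Euclidean bilinear product. The map $w$ takes $\mathcal T$ onto the Lie ball $\mathbb D$. This is a convex circular domain inside the unit ball of $\mathbf C^n$, with Shilov boundary $\mathbb S=\{e^{i\alpha}\omega:\omega\in S^d\}$. Direct computation gives
$$h(w(z),w(z'))=-4(z-\bar z')^2/Q(z)\overline{Q(z')}.$$

Let $\psi_*=\psi_{ie_0}$, a multiple of $Q^{-\nu}$. Writing $u=\psi_*\cdot F\circ w$ identifies $\mathcal H$ with the space on $\mathbb D$ whose reproducing kernel is $h^{-\nu}$. Real space-time goes to a subset of full measure in $\mathbb S$, and $|\psi_*|^qdx$ goes to a multiple of the invariant probability measure $\sigma$. By the Gegenbauer expansion of $h^{-\nu}$, the homogeneous parts $F_k$ of $F$ are harmonic polynomials, and
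$$\|u\|^2=\sum_{k\ge0}(1+k/\nu)\|F_k\|^2_{L^2(\sigma)},\qquad\|u\|_q=\text{const}\cdot\|F\|_{L^q(\sigma)}.\tag{3.1}$$

For $R\ge2$ let $P_R$ be the projection to degrees $k\le R$. Its rank is comparable to $R^d$, and (3.1) gives
$$\|P_Ru\|\lesssim R^{1/2}\|u\|_q.\tag{3.2}$$
If $u=P_Ru$, the sup bound for spherical harmonics gives $|F|\lesssim R^C\|u\|$ on $(1+1/R)\mathbb D$. Cauchy's estimate gives a bound of the same form for $\nabla F$ on $\overline{\mathbb D}$. At real points,
$$|Q|^2=(1+(t-|\mathbf x|)^2)(1+(t+|\mathbf x|)^2),$$
so $|\nabla Q|\lesssim|Q|$ and $|\nabla w|\lesssim1$. Hence, for $u=P_Ru$,
$$|u|\lesssim R^C\|u\|\,|\psi_*|\ \text{ on }\overline{\mathcal T},\qquad|\nabla u|\lesssim R^C\|u\|\,|\psi_*|\ \text{ on }\mathbf R^n.\tag{3.3}$$

We measure separation in $\mathcal T$ by $\Delta(z,z')=|\langle\psi_z,\psi_{z'}\rangle|^{-1}\ge1$. Moving $z'$ to $ie_0$ and using $|h|\le4$ shows that
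$$\Delta(z,z'')\le4^\nu\Delta(z,z')\,\Delta(z',z'').\tag{3.4}$$

Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Let $\Pi_R$ multiply $F_k$ by $\chi(k/R)$. Transporting by an element of $\mathcal G$, we obtain operators $P_{\zeta,R}$ and $\Pi_{\zeta,R}$ centered at any $\zeta\in\mathcal T$.

The operator $\Pi_R$ is an integral of the rotations $w\mapsto e^{i\alpha}w$ against a measure of bounded total variation. These rotations preserve $h$ and fix the origin. Hence *$\Pi_{\zeta,R}\psi_z$ is a superposition, of bounded total mass, of wavelets $\psi_{z'}$ with $\Delta(z',\zeta)=\Delta(z,\zeta)$.* In particular $B(\Pi_{\zeta,R}u)\lesssim B(u)$.

**Lemma 1.** *Let $\Delta=\Delta(z,\zeta)$. Then*

*(a)* $\|\psi_z-\Pi_{\zeta,R}\psi_z\|\lesssim\Delta^{1/\nu}R^{-1/2}$;

*(b)* $\|P_{\zeta,R}P_{z,R}\|\lesssim R^C\Delta^{-1}$;

*(c)* $\int|\psi_\zeta|^{q-1}|\psi_z|\,dx\lesssim\Delta^{-c}$.

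*Proof:* Take $\zeta=ie_0$ and $w=w(z)$. Up to a phase, $\psi_z$ corresponds to $\Delta^{-1}h(\cdot,w)^{-\nu}$, and $h(w,w)=\Delta^{-2/\nu}$.

(a) The squared norms of the homogeneous parts of $\psi_z$ form a probability distribution with generating function $(h(w,w)/h(\lambda w,w))^\nu$. Here $h(\lambda w,w)=(1-\alpha\lambda)(1-\beta\lambda)$ with $0\le\alpha,\beta<1$. The mean degree is thus at most $2\nu/h(w,w)$. Apply Markov's inequality.

(b) Let $v$ be a unit vector in the range of $P_{z,R}$, and $F$ the corresponding function on $\mathbb D$. By (3.3), $|F|\lesssim R^C\Delta^{-1}|h(\cdot,w)|^{-\nu}$. For $w'\in\mathbb S$ the polynomial $\lambda\mapsto h(\lambda w',w)$ has degree at most two, equals $1$ at $0$, and has no zeros in the unit disc. Its modulus is therefore at least $R^{-2}$ when $|\lambda|=1-1/R$. Cauchy's formula gives $|F_k(w')|\lesssim R^C\Delta^{-1}$ for $k\le R$. Now use (3.1).

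(c) The integral is a multiple of the $L^1(\sigma)$ norm of the function corresponding to $\psi_z$. By (3.1) and (b), its $L^2(\sigma)$ norm is $O(R^C\Delta^{-1}+R^{-1/2})$ for every $R\ge2$. Optimize in $R$. ∎

## 4. A Weighted Decoupling Inequality

For $e\in S^{d-1}$ and $1\le\ell\le r$, let
$$T(e,\ell,r)=\{|t|\le\ell,\ |\mathbf x_\perp|\le r^{1/2},\ |t-\mathbf x\cdot e|\le1\},\qquad T(e,r)=T(e,r,r),$$
where $\mathbf x_\perp$ is the component orthogonal to $e$. The volume is comparable to $\ell r^\nu$. If $|e-e'|\lesssim r^{-1/2}$, then $T(e,r)$ lies in a bounded dilate of $T(e',r)$. The corresponding frequency region is
$$\Gamma(e,r)=\{(\omega,\xi):|\xi|\approx1,\ |\xi/|\xi|-e|\lesssim r^{-1/2},\ |\omega-|\xi||\lesssim r^{-1}\}.$$
It lies in a bounded dilate of the box dual to $T(e,r)$.

Call a finite family $F_\tau\in L^2(\mathbf R^n)$ an *$r$-family* if $F_\tau$ has spectrum in $\Gamma(e_\tau,r)$ and each cap of radius $r^{-1/2}$ contains $e_\tau$ for only $O(1)$ indices $\tau$. The cone decoupling theorem [4, Theorem 1.2] states that every $\lambda$-family satisfies
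$$\Big\|\sum F_\tau\Big\|_q^2\lesssim_\varepsilon\lambda^\varepsilon\sum\|F_\tau\|_q^2.$$

For a symmetric convex body $Z$ with gauge $|x|_Z$, put $W_Z^M=(1+|x|_Z)^{-M}$, where $M>n$. We use the Lorentz rescaling
$$(\omega-\xi\cdot e,\ \xi_\perp,\ \omega+\xi\cdot e)\mapsto(s^{-2}(\omega-\xi\cdot e),\ s^{-1}\xi_\perp,\ \omega+\xi\cdot e).\tag{4.1}$$
Take $s=\rho^{-1/2}$ and localize to balls of radius $\lambda$ in the usual way. This gives the standard local form of the theorem. If $F_\tau$ is a $\lambda\rho$-family with all $|e_\tau-e|\lesssim\rho^{-1/2}$, and $Z=\lambda T(e,\rho)$, then pointwise
$$\Big(\Big|\sum F_\tau\Big|^q*W_Z^M\Big)^{2/q}\lesssim\lambda^\varepsilon\sum\big(|F_\tau|^q*W_Z^M\big)^{2/q}.\tag{4.2}$$

**Lemma 2.** *Let $\mu$ be counting measure on a finite $1$-separated set $X$. Let $1\le r\le R$, and let $F$ be the sum of an $r$-family. For all $\eta>0$ and $M>n$,*
$$\sum_X|F|^2\lesssim_{\eta,M}\frac{R^\eta}{r}\sum_\tau\int|F_\tau|^2\,\big(\mu*W^M_{R^\eta T(e_\tau,r)}\big)^{2/n}dx.\tag{4.3}$$

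*Proof:* Define
$$I_M(F,Z)=|Z|^{-1}\int(\mu*W_Z^M)^{2/n}(|F|^q*W_Z^M)^{2/q}dx.$$
If $Z$ lies in a bounded dilate of $Z'$, then $W_Z^{M+n+1}*W_{Z'}^M\lesssim|Z|W_{Z'}^M$. Convolve the integrand with the probability density proportional to $W_{Z'}^M$, and apply Hölder's inequality with $2/n+2/q=1$. This gives
$$I_{M+n+1}(F,Z)\lesssim I_M(F,Z').\tag{4.4}$$
We use (4.4) a bounded number of times, so we may start with a sufficiently large weight exponent and suppress it.

Since $F$ has bounded spectrum, $\sum_X|F|^2\lesssim I(F,Z)$ when $Z$ is the unit ball. Fix an integer $m\ge1/\eta$ and put $\lambda=r^{1/m}\le R^\eta$. Group the directions $e_\tau$ by nested dyadic cubes of side comparable to $\lambda^{-i/2}$, for $0\le i\le m$. For a group $\gamma$ of generation $i$, let $F_\gamma$ be its sum and $e_\gamma$ one of its directions. By (4.2) and then (4.4),
$$I\big(F_\gamma,\lambda T(e_\gamma,\lambda^i)\big)\lesssim\lambda^\eta\sum_{\gamma'\subset\gamma}I\big(F_{\gamma'},\lambda T(e_{\gamma'},\lambda^{i+1})\big),$$
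the sum being over the next generation. There are $O(1)$ initial groups, and each final group has $O(1)$ members. Hence
$$\sum_X|F|^2\lesssim R^\eta\sum_\tau I\big(F_\tau,R^\eta T(e_\tau,r)\big).$$

Fix $\tau$, and put $T=T(e_\tau,r)$, $Z=R^\eta T$, $M'=M+n+1$. The spectral condition gives $|F_\tau|^2\lesssim|T|^{-1}|F_\tau|^2*W_T^{M'}$. Therefore
$$W_Z^{M'}(x-x')|F_\tau(x')|^2\lesssim|T|^{-1}(|F_\tau|^2*W_Z^{M'})(x)$$
for all $x,x'$. Since $|T|^{2/n}\approx r$, it follows that
$$(|F_\tau|^q*W_Z^{qM'/2})^{2/q}\lesssim r^{-1}|F_\tau|^2*W_Z^{M'}.$$
Insert this in $I(F_\tau,Z)$, move the convolution onto the other factor, and use concavity of the power $2/n$. This gives (4.3). ∎

## 5. Waves on Sets with Few Light-Like Pairs

Lemma 2 is effective where the planks $T(e,r)$ contain few points of $X$. We treat the other planks by descending through the scales. If a plank is crowded in only one short stretch, it can be shortened with almost no increase of energy. If it is crowded in two distant stretches, it accounts for many light-like pairs, and there we use the bound (2.3).

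**Theorem 1.** *Let $\delta=1/J$ for an integer $J\ge10$. Let $X$ be a $1$-separated subset of $\{|x|\le R\}$, $R\ge1$. Let $\mathcal N$ be the number of pairs in $X\times X$ whose difference $(t,\mathbf x)$ satisfies $\big||t|-|\mathbf x|\big|\le R^{2\delta}$. Then for every wave $u$ of unit frequency and every $k\ge1$,*
$$\sum_X|u|^2\lesssim_\delta R^{C\delta}\,k^{2/n}\Big(\|u\|^2+\frac{\mathcal N}{k^2}B(u)^2\Big).\tag{5.1}$$

*Proof:* We may assume $\|u\|=1$ and $R$ large. "Negligible" means $O(R^{-M})$ for every $M$. Put
$$K=R^\delta,\qquad r_j=K^j,\qquad\Lambda=R^{\delta^3},\qquad\Lambda_j=\Lambda^{3j}\qquad(0\le j\le J).$$
Form the pieces $u_\tau$ with $s_j=r_j^{-1/2}$. Set $U_\tau=\beta(t/R)u_\tau$, where $\beta$ is a Schwartz function with compact spectrum and $|\beta|\ge1$ on $[-1,1]$.

*The cutoffs.* For $\tau$ of level $j\ge1$, let $S_\tau=T(e_\tau,r_{j-1},r_j)$ and
$$\Omega_\tau(a)=\{x:\ x+a\Lambda_jS_\tau\text{ contains at least }k\text{ points of }X\}.$$
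Let $\chi_\tau$ be the indicator of $\Omega_\tau(1)$ convolved with a Schwartz probability density adapted to $\Lambda S_\tau$, whose spectrum lies in the dual box. Then $0\le\chi_\tau\le1$, and
$$1-\chi_\tau\text{ is negligible on }\Omega_\tau(\tfrac12),\qquad\chi_\tau\text{ is negligible off }\Omega_\tau(2).\tag{5.2}$$

*The pruned waves.* At level $J$ put $V_\tau=U_\tau$. For a piece $\pi$ of lower level, put
$$V_\pi=\sum_{\tau\text{ child of }\pi}\chi_\tau V_\tau.$$
Writing $V_0$ for the function at level $0$, we have
$$\beta(t/R)u=V_0+\sum_{j=1}^JG_j,\qquad G_j=\sum_{\text{level }j}(1-\chi_\tau)V_\tau.\tag{5.3}$$

At level $j$, multiplication by $\chi_\tau$ moves $\omega-\xi\cdot e_\tau$, $\xi_\perp$ and $\xi\cdot e_\tau$ by at most $O(1/\Lambda)$ times $r_{j-1}^{-1}$, $r_j^{-1/2}$ and $1$, respectively. By downward induction, the $V_\tau$ of level $j$ form an $r_j$-family, and the spectra of the $\chi_\tau V_\tau$ have bounded overlap. Thus the energies
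$$E_j=r_j^{-1}\sum_{\text{level }j}\|V_\tau\|_2^2$$
satisfy $E_J\lesssim1$ and
$$E_{j-1}\lesssim E_j+r_{j-1}^{-1}\sum_{\text{level }j}\int_{\Omega_\tau(2)}|V_\tau|^2.\tag{5.4}$$

Let $\tau'$ be a descendant of $\tau$ of level $i>j$. Then $S_\tau$ lies in a bounded dilate of $S_{\tau'}$. Since $\Lambda_i\ge\Lambda^3\Lambda_j$, this gives $\Omega_\tau(2)\subset\Omega_{\tau'}(\frac12)$. So on $\Omega_\tau(2)$ every cutoff used to build $V_\tau$ differs negligibly from $1$, and $V_\tau-U_\tau$ is negligible there. By (2.3),
$$|V_\tau|^2\lesssim r_j^{-\nu}B(u)^2+\text{negligible}\qquad\text{on }\Omega_\tau(2).\tag{5.5}$$

*One end or two.* Let $H_\tau$ be the set of $x\in\Omega_\tau(2)$ such that $x+s(1,e_\tau)\in\Omega_\tau(2)$ for some $s$ with $5\Lambda_jr_{j-1}\le|s|\le r_j$.

On a line with direction $(1,e_\tau)$, each time interval of length $r_j$ meets $\Omega_\tau(2)\setminus H_\tau$ in a set of diameter $O(\Lambda_jr_{j-1})$. The restriction of $V_\tau$ to the line has frequencies $O(1/r_j)$. For a partition of the line into such intervals $I$, it therefore satisfies $\sum_I\sup_I|V_\tau|^2\lesssim r_j^{-1}\int|V_\tau|^2$. Integrating over the lines gives
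$$\int_{\Omega_\tau(2)\setminus H_\tau}|V_\tau|^2\lesssim\Lambda_jK^{-1}\|V_\tau\|_2^2.\tag{5.6}$$

Each $x\in H_\tau$ gives at least $k^2$ pairs $(a,a')\in X\times X$ with $a\in x+2\Lambda_jS_\tau$, whose difference $(t,\mathbf x)$ satisfies
$$|t|\ge\Lambda_jr_{j-1},\qquad|\mathbf x_\perp|\le4\Lambda_jr_j^{1/2},\qquad|t-\mathbf x\cdot e_\tau|\le4\Lambda_j.$$
For such a pair,
$$\big||t|-|\mathbf x|\big|\le\frac{|t^2-|\mathbf x|^2|}{|t|}\lesssim\Lambda_jK,$$
so it is counted by $\mathcal N$. Also $|e_\tau-\mathbf x/t|\lesssim Kr_j^{-1/2}$, so a given pair occurs for $O(K^{d-1})$ pieces $\tau$. For each of them, $x$ lies in $a+2\Lambda_jS_\tau$. Hence
$$k^2\sum_{\text{level }j}|H_\tau|\lesssim\mathcal N\,K^{d-1}\Lambda_j^n\,r_{j-1}r_j^\nu.\tag{5.7}$$

Together, (5.4)–(5.7) give
$$E_{j-1}\lesssim\Lambda_jE_j+R^{C\delta}k^{-2}\mathcal NB(u)^2+\text{negligible}.$$
Since $\prod_j\Lambda_j\le R^{3\delta}$, we conclude that
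$$E_j\lesssim R^{C\delta}\big(1+k^{-2}\mathcal NB(u)^2\big)\qquad(0\le j\le J).\tag{5.8}$$

*The terms of (5.3).* Since $V_0$ has bounded spectrum, $\sum_X|V_0|^2\lesssim E_0$.

Group the terms of $G_j$ by their parents $\pi$. This gives an $r_{j-1}$-family, each member having $O(K^\nu)$ terms. Lemma 2 with $R^\eta=\Lambda$ yields
$$\sum_X|G_j|^2\lesssim\frac{\Lambda K^\nu}{r_{j-1}}\sum_{\text{level }j}\int(1-\chi_\tau)^2|V_\tau|^2\big(\mu*W^M_{\Lambda T(e_\pi,r_{j-1})}\big)^{2/n}.$$
On $\Omega_\tau(\frac12)$ the first factor is negligible, and the last is at most $(\#X)^{2/n}\lesssim R^2$. Elsewhere, since $\Lambda^2T(e_\pi,r_{j-1})\subset\frac12\Lambda_jS_\tau$, the convolution is at most $k+O(R^n\Lambda^{-M})$. This is $O(k)$ for large $M$. Thus $\sum_X|G_j|^2\lesssim R^{C\delta}k^{2/n}E_j$, and (5.8) completes the proof. ∎

## 6. Energy Flux and the Local Estimate

A wave can stay large on a light cone only by traveling along its generators. This will bound $\mathcal N$ when $X$ is a set on which two transversal waves are both large.

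**Lemma 3.** *Let $v$ have unit frequency, with directions $\xi/|\xi|$ in $\Sigma\subset S^{d-1}$. Let $Y$ be $1$-separated. Suppose each point of $Y$ is within distance $D\ge1$ of a point $t(1,a)$ with $t\in\mathbf R$, $a\in S^{d-1}$ and $\operatorname{dist}(a,\Sigma)\ge\kappa$. Then $\sum_Y|v|^2\lesssim_\kappa D^n\|v\|^2$.*

*Proof:* The two signs of $t$ can be treated separately, so assume $t\ge0$. Choose a smooth $m(\xi)$ equal to $1$ on the frequency support of $v$, supported in an annulus and in directions within $\kappa/2$ of $\Sigma$. By duality it suffices to bound the norm of the matrix $G(x-x')$, $x,x'\in Y$, where
$$G(x)=\int e^{i(t|\xi|-\mathbf x\cdot\xi)}|m(\xi)|^2\frac{d\xi}{|\xi|}.$$

First take two points $t(1,a)$ and $t'(1,a')$ as in the statement, with $s=t-t'>0$. At a frequency with direction $e$, the gradient of the phase is $se-(ta-t'a')$. Its length is at least
$$|ta-se|-(t-s)=\frac{ts|a-e|^2}{|ta-se|+t-s}\ge\frac{\kappa^2s}{8}.$$
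It is also at least $|ta-t'a'|-s$. So it is at least $c_\kappa$ times the distance between the points, and this holds for $s=0$ too.

The same lower bound, with a smaller constant, holds for $x,x'\in Y$ with $|x-x'|\ge C_\kappa D$. For these pairs, integration by parts gives $|G(x-x')|\lesssim|x-x'|^{-n-1}$. Each row has $O(D^n)$ other entries, all bounded. Apply Schur's test. ∎

Now let $v_1,v_2$ have unit frequency, with direction sets at distance at least $2\kappa$. Suppose $\|v_i\|\le1$ and $B(v_i)\le b$. For $A>0$, let $X$ be a maximal $1$-separated subset of
$$\{|x|\le R:\ \min(|v_1|,|v_2|)\ge A\}.$$
The measure of this set is $O(\#X)$. If it is nonempty, then $A\lesssim b$ by (2.3).

Every direction is at distance at least $\kappa$ from one of the two direction sets. Apply Lemma 3 to $v_1$ and to $v_2$, with the vertex of the cone at any given point of $X$. It shows that $O(R^{C\delta}A^{-2})$ points of $X$ lie near that cone. Hence
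$$\mathcal N\lesssim R^{C\delta}A^{-2}\,\#X.$$
Apply Theorem 1 to $v_1$, with $k\ge1$ comparable to $b\sqrt{\#X}/A$. We obtain $A^2\#X\lesssim R^{C\delta}(b^2A^{-2}\#X)^{1/n}$, that is,
$$\#X\lesssim R^{C\delta}\,b^{2/d}A^{-2-4/d}.\tag{6.1}$$
Multiply by $A^{q-1}$ and integrate over $0<A\lesssim b$. The integral converges because $q>2+4/d$. The resulting power of $b$ is $q-2-2/d=q/d$. By homogeneity, if $\|v_i\|\le m$ and $B(v_i)\le b$, then
$$\big\|\min(|v_1|,|v_2|)\big\|_{L^q(|x|\le R)}\lesssim_{\kappa,\varepsilon}R^\varepsilon m^{1-1/d}b^{1/d}.\tag{6.2}$$

**Theorem 2.** *Let $\varepsilon>0$ and $R\ge2$.*

*(a) If $u$ has unit frequency, then $\|u\|_{L^q(|x|\le R)}\lesssim R^\varepsilon\|u\|^{1-1/d}B(u)^{1/d}$.*

*(b) If $u=P_{\zeta,R}u$, then $\|u\|_q\lesssim R^\varepsilon\|u\|^{1-1/d}B(u)^{1/d}+R^{-1}\|u\|$.*

*Proof:* Normalize $\|u\|=1$.

(a) Let $K$ now be a large constant, and form the pieces with $s_j=K^{-j}$. By (2.3), $B(u_\tau)\le C_0^jB(u)$ at level $j$. Call two children of $\tau$ separated if their centers are at least $3s_{j+1}$ apart. At any point, only boundedly many children fail to be separated from the largest one. Hence
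$$|u_\tau|\le C_1\max_{\tau'}|u_{\tau'}|+C_K\max_{\tau',\tau''\text{ separated}}\min(|u_{\tau'}|,|u_{\tau''}|),$$
where $C_0$ and $C_1$ do not depend on $K$.

For $j\ge1$ apply the element of $\mathcal G$ that acts on frequencies by (4.1), with $s=s_j$ and $e=e_\tau$. Separated children become waves of unit frequency with directions $\gtrsim1/K$ apart. The associated map of space-time is a contraction, so (6.2) applies. For $j=0$ it applies directly.

Put $a_j=\sum_{\text{level }j}\|u_\tau\|^q_{L^q(|x|\le R)}$. Since $q(1-1/d)\ge2$, we have $\sum_\tau\|u_\tau\|^{q(1-1/d)}\le1$. Therefore
$$a_j\le(2C_1)^qa_{j+1}+C_{K,\varepsilon}R^\varepsilon\big(C_0^jB(u)\big)^{q/d}.$$
Stop at the first $J$ with $s_J\le1/R$. There $\|u_\tau\|_\infty\lesssim s_J^\nu\min(\|u_\tau\|,C_0^JB(u))$, by Cauchy–Schwarz and (2.3). As $q\nu=n$, this gives $a_J\lesssim(C_0^JB(u))^{q/d}$. The accumulated factor is $C^J\lesssim R^{\log C/\log K}$. Taking $K$ large proves (a).

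(b) Take $\zeta=ie_0$. The formula for $|Q|$ gives $\int_{|x|>\rho}|\psi_*|^q\lesssim\rho^{-1}$. By (3.3), if $\rho$ is a large fixed power of $R$, the region $|x|>\rho$ contributes $O(1/R)$ to $\|u\|_q$.

Decompose $u$ smoothly into dyadic frequencies. Those above $\rho^2$ contribute $O(\rho^{-2}\|\nabla u\|_q)=O(1/R)$, again by (3.3). Those below $\rho^{-2}$ are uniformly $O(\rho^{-2\nu})$, so they contribute $O(\rho^{-\nu})=O(1/R)$ on the ball. There remain $O(\log R)$ pieces, each with $B$-norm $O(B(u))$. Dilate each to unit frequency and apply (a) on a ball of radius $O(\rho^3)$. ∎

## 7. The Inverse Strichartz Theorem

The loss in Theorem 2 depends on the size of the region of $\mathcal T$ which the wave occupies. We first replace it by a loss that depends only on the number of atoms, wherever they are.

**Lemma 4.** *Let $v=\sum_{l=1}^Na_l\psi_{z_l}$ with $|a_l|\le1$, $\|v\|\le2$ and $N\ge4^\nu$. Then*
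$$\|v\|_q\lesssim_\varepsilon N^\varepsilon B(v)^{1/d}+N^{-1}.$$

*Proof:* Assume $\|v\|_q\ge1/N$, and put $g=\bar v|v|^{q-2}/\|v\|_q^{q-1}$. Thus $\|g\|_{q'}=1$ and $\int gv=\|v\|_q$. Partition space-time into sets $X_i$ on which $|\psi_{z_i}|$ is the largest of the $|\psi_{z_l}|$. Since $q\le6$,
$$|g|\le N^{10}|\psi_{z_i}|^{q-1}\quad\text{on }X_i.\tag{7.1}$$

We claim there is $L=L(d)\ge1$ such that, if $D\ge N$, $\Delta(z_i,\zeta)\le D$ and $R=D^L$, then
$$\Big|\int_{X_i}g\,(v-\Pi_{\zeta,R}v)\Big|\lesssim N^{-2}.\tag{7.2}$$
Consider one atom $\psi_{z_l}$, and let $L_1$ be a large constant.

If $\Delta(z_l,\zeta)>D^{L_1}$, then by (3.4) this atom and all the wavelets composing $\Pi_{\zeta,R}\psi_{z_l}$ have separation $\gtrsim D^{L_1-1}$ from $z_i$. By (7.1) and Lemma 1(c), the contribution to (7.2) is $O(N^{10}D^{-c(L_1-1)})$.

Otherwise, Lemma 1(a) and the Strichartz inequality bound the contribution by $O(D^{L_1/\nu-L/2})$.

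Choosing first $L_1$ and then $L$ makes both bounds $O(N^{-3})$. This proves (7.2).

We next group the atoms into clusters. Fix an integer $M$ and a large constant $L_2=L_2(d)$. For $0\le m\le M+1$ put
$$D_m=N^{L_2^m},\qquad\beta_m(i)=\{l:\Delta(z_i,z_l)\le D_m\}.$$
The $M+2$ numbers $\#\beta_m(i)$ are nondecreasing and lie in $[1,N]$. So each $i$ can be given a *type* $(m,p)$, with integers $0\le m,p\le M$, such that
$$N^{p/M}\le\#\beta_m(i)\le\#\beta_{m+1}(i)<N^{(p+1)/M}.\tag{7.3}$$

Fix a type. Choose a maximal set $\mathcal Z$ of indices of this type whose sets $\beta_m(j)$ are disjoint. By (3.4), each $i$ of this type can be assigned to some $j\in\mathcal Z$ with $\Delta(z_i,z_j)\le D_m^3$. Put $R=D_m^{3L}$, $P_j=P_{z_j,R}$ and $\Pi_j=\Pi_{z_j,R}$.

If $j,j'\in\mathcal Z$ and $\Delta(z_j,z_{j'})\le D_m^{L_2-2}$, then $\beta_m(j')\subset\beta_{m+1}(j)$. By (7.3) and disjointness, there are at most $N^{1/M}$ such $j'$ for each $j$. For all other $j'$, Lemma 1(b) gives $\|P_jP_{j'}\|\lesssim1/N$, provided $L_2$ is large enough. Schur's test for the operator matrix $(P_jP_{j'})$ now yields
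$$\sum_{j\in\mathcal Z}\|\Pi_jv\|^2\le\sum_{j\in\mathcal Z}\|P_jv\|^2\lesssim N^{1/M}.\tag{7.4}$$

The $X_i$ are disjoint. By (7.2) and Hölder's inequality, the indices of this type contribute to $\int gv$ at most
$$\Big(\sum_{j\in\mathcal Z}\|\Pi_jv\|_q^q\Big)^{1/q}+O(N^{-1}).$$
Apply Theorem 2(b), with exponent $\varepsilon'$, to each $\Pi_jv$. We have $B(\Pi_jv)\lesssim B(v)$, $\|\Pi_jv\|\le2$ and $q(1-1/d)\ge2$. So (7.4) bounds the contribution by
$$O\big(R^{\varepsilon'}N^{1/M}B(v)^{1/d}+N^{-1}\big).$$
There are $(M+1)^2$ types, and $R$ is at most a power of $N$ determined by $M$ and $d$. Take $M$ large and then $\varepsilon'$ small. ∎

To reach general waves we use a greedy procedure. Given $u$ with $\|u\|\le1$ and a threshold $b>0$, subtract $\langle\psi_z,u\rangle\psi_z$ whenever the coefficient exceeds $b$ in modulus, and repeat with the remainder. Each step lowers the squared norm by more than $b^2$. After at most $b^{-2}$ steps we have
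$$u=\sum a_l\psi_{z_l}+u',\qquad|a_l|\le1,\qquad\|u'\|\le1,\qquad B(u')\le b.\tag{7.5}$$

**Theorem 3.** *Let $d\ge2$ and $0<\theta<1/d$. Every $u\in\mathcal H$ satisfies*
$$\|u\|_q\le C_{d,\theta}\,\|u\|^{1-\theta}\sup_{z\in\mathcal T}|\langle\psi_z,u\rangle|^\theta.\tag{7.6}$$

*Proof:* Let $\|u\|=1$, $b_m=2^{-m}B(u)$ and $u_0=u$. Apply (7.5) to $u_m$ with threshold $b_{m+1}$, obtaining $u_m=v_m+u_{m+1}$. Then $\|v_m\|\le2$ and $B(v_m)\le2b_m$. After adding zero terms, $v_m$ is a sum of $N\approx b_m^{-2}$ atoms. Lemma 4 gives
$$\|v_m\|_q\lesssim b_m^{1/d-2\varepsilon}+b_m^2\lesssim b_m^\theta$$
for small $\varepsilon$. The $u_m$ are bounded, $B(u_m)\to0$, and the wavelets span a dense subspace. So $u_m\to0$ weakly in $\mathcal H$, and hence weakly in $L^q$. Thus $u=\sum v_m$ in $L^q$, and summing the geometric series proves (7.6). ∎

## 8. The Optimal Rate of Atomic Composition

For a source $g\in L^{q'}(\mathbf R^n)$, define $u_g\in\mathcal H$ by $\langle u_g,u\rangle=\int\bar g\,u$. Up to a constant factor, $u_g$ is the positive-frequency part of the radiation field of $g$, the difference between the retarded and advanced solutions of $\Box\phi=g$. By an *$N$-term sum* we mean any linear combination of $N$ wavelets, with no restriction on the labels or the coefficients.

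For lower bounds we count sign patterns, a method used in nonlinear approximation by Maiorov [15]. Warren's theorem [22] states that $m$ real polynomials of degree at most $r$ in $\ell\le m$ variables realize at most $(4erm/\ell)^\ell$ sign patterns in $\{+,-\}^m$.

**Lemma 5.** *Let $N\ge2$, and let $\mathcal S\subset\mathbf C^D$ be parameterized by $O(N)$ real variables. Suppose the real and imaginary parts of each coordinate are positive functions times polynomials of degree at most $D$ in these variables. If $D\ge CN\log N$, with $C$ sufficiently large, then some unit vector has distance at least $1/2$ from $\mathcal S$.*

*Proof:* Record which of the $2D$ polynomials are positive. Subtracting a small positive constant from them turns all these finitely many patterns into strict ones. So there are at most $(8eD^2)^{O(N)}$ patterns. By Hoeffding's inequality, a random sign vector agrees with a given pattern in more than three quarters of the places with probability at most $e^{-D/4}$. Some sign vector therefore disagrees with every pattern in at least $D/2$ places. Divide it by $\sqrt{2D}$. ∎

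**Theorem 4.** *Let $d\ge2$, $\varepsilon>0$ and $N\ge2$.*

*(a) If $\|u\|\le1$, some $N$-term sum $v$ satisfies $\|u-v\|_q\lesssim N^{-1/(2d)+\varepsilon}$.*

*(b) If $\|g\|_{q'}\le1$, some $N$-term sum $v$ satisfies $\|u_g-v\|\lesssim N^{-1/(2d)+\varepsilon}$.*

*(c) For each $N$ there are such $u$ and $g$ for which these errors are $\gtrsim(N\log N)^{-1/(2d)}$, whatever the $N$-term sum.*

*(d) Inequality (7.6) fails for every $\theta>1/d$.*

*Proof:* (a) Apply (7.5) with $b=N^{-1/2}$, and then (7.6) to the remainder. The error is $O(N^{-\theta/2})$.

(b) For every $\lambda>0$, (7.6) gives
$$|\langle u_g,u\rangle|\le C\big(\lambda\|u\|+\lambda^{1-1/\theta}B(u)\big).$$
Let $\mathcal A$ be the closed absolutely convex hull of the wavelets. By the Hahn–Banach theorem, $u_g$ is within $C\lambda$ of $C\lambda^{1-1/\theta}\mathcal A$. Every element of $\mathcal A$ is within $2N^{-1/2}$ of an $N$-term sum. To see this, approximate it by a convex combination of unimodular multiples of wavelets and average $N$ independent samples (Maurey's argument [17]). Taking $\lambda=N^{-\theta/2}$ gives a total error $O(N^{-\theta/2})$.

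(c) Choose $R\approx(N\log N)^{1/d}$ so that the rank $D$ of $P_R$ is large enough for Lemma 5. In the realization of Section 3, an $N$-term sum has the form $v=\sum a_lh(\cdot,w_l)^{-\nu}$. The coordinates of $P_Rv$ in an orthonormal basis are polynomials of degree at most $R+1$ in the $a_l$ and $\bar w_l$. So there is a unit vector $u=P_Ru$ with $\|P_R(u-v)\|\ge1/2$ for all $N$-term sums $v$. By (3.2), $\|u-v\|_q\gtrsim R^{-1/2}$.

Also by (3.2), $|\langle u,u'\rangle|\lesssim R^{1/2}\|u'\|_q$ for all $u'\in\mathcal H$. Extending this functional to $L^q$ shows that $cR^{-1/2}u=u_g$ for some $g$ with $\|g\|_{q'}\le1$. This field has distance at least $cR^{-1/2}/2$ from every $N$-term sum.

(d) If (7.6) held with $\theta>1/d$, the proof of (a) would contradict (c). ∎

The velocities are indispensable in Theorem 3. Let $z=iy$ with $y^2=1$, and let $z'$ be any label with $\mathbf y'=\mathbf 0$. Then $|\langle\psi_{z'},\psi_z\rangle|\le(2/(1+y_0))^\nu$, while $\|\psi_z\|_q$ does not depend on $z$. Letting $y_0\to\infty$ shows that (7.6) holds for no $\theta>0$ if only wavelets at rest are admitted.

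## 9. Electromagnetic Radiation

Now let $d=3$, so that $q=4$ and $\nu=1$. We use the following facts from [13, Sections 2, 4, 5 and 7].

The free fields $\mathbf F=\mathbf B+i\mathbf E$ form a Hilbert space under the conformally invariant inner product of Gross [14],
$$\langle\mathbf G,\mathbf F\rangle=2\int_{\mathbf R^3}\bar{\mathbf G}\cdot\mathbf A_{\mathbf F}\,d\mathbf x,\qquad\mathbf A_{\mathbf F}=|\nabla|^{-1}\mathbf F.\tag{9.1}$$
The integral may be taken at any time. On each helicity, $\mathbf A_{\mathbf F}$ is the transverse potential of $\mathbf F$, up to sign.

The analytic signal $\tilde{\mathbf F}(z)$ is twice the extension of the positive-frequency part for $z\in\mathcal T$, and twice that of the negative-frequency part for $\bar z\in\mathcal T$. The matrix wavelets satisfy $\boldsymbol\Psi_z^*\mathbf F=\tilde{\mathbf F}(z)$. Wavelets from opposite tubes are orthogonal. Within one tube,
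$$\boldsymbol\Psi_{z'}^*\boldsymbol\Psi_z=\mathbf L(z'-\bar z),\qquad\boldsymbol\Psi_z(x)=\tfrac12\mathbf L(x-\bar z).\tag{9.2}$$
Here $\mathbf L(w)$ is a matrix of quadratic forms in $w$ divided by $(w^2)^3$, and $\mathbf L(2ie_0)$ is a positive multiple of the identity.

An $N$-term sum is now a field $\sum_{l\le N}\boldsymbol\Psi_{z_l}\mathbf a_l$ with $\mathbf a_l\in\mathbf C^3$. Put
$$B(\mathbf F)=\sup_{z,\mathbf a}\frac{|\langle\boldsymbol\Psi_z\mathbf a,\mathbf F\rangle|}{\|\boldsymbol\Psi_z\mathbf a\|}.$$
For a current $\mathbf J\in L^{4/3}(\mathbf R^4)$, define $\mathbf F_{\mathbf J}$ by
$$\langle\mathbf F_{\mathbf J},\mathbf F\rangle=\int_{\mathbf R^4}\bar{\mathbf J}\cdot\mathbf A_{\mathbf F}\,dx.$$
By Duhamel's formula and (9.1), this is a constant multiple of the field radiated by $\mathbf J$, that is, the outgoing minus the incoming free field.

**Theorem 5.**

*(a) The inequality $\|\mathbf A_{\mathbf F}\|_4\lesssim\|\mathbf F\|^{1-\theta}B(\mathbf F)^\theta$ holds for $0<\theta<1/3$ and fails for $\theta>1/3$.*

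*(b) For every $\mathbf J\in L^{4/3}$ and $N\ge2$, some $N$-term sum $\mathbf V$ satisfies*
$$\|\mathbf F_{\mathbf J}-\mathbf V\|\le C_\varepsilon N^{-1/6+\varepsilon}\|\mathbf J\|_{4/3}.$$

*(c) For every $N\ge2$ there is a real current with $\|\mathbf J\|_{4/3}\le1$ whose field has distance $\gtrsim(N\log N)^{-1/6}$ from all $N$-term sums.*

*Proof:* By (9.2), $\|\boldsymbol\Psi_z\|^2=\|\mathbf L(2iy)\|\lesssim y_0^2(y^2)^{-3}$. For $z\in\mathcal T$, the analytic signal of $\mathbf A_{\mathbf F}$ is $\int_0^\infty\tilde{\mathbf F}(z+ise_0)\,ds$. Its modulus is therefore at most a constant times
$$B(\mathbf F)\int_0^\infty\frac{(y_0+s)\,ds}{((y_0+s)^2-|\mathbf y|^2)^{3/2}}=\frac{B(\mathbf F)}{\sqrt{y^2}}.$$
By (2.2), each component $u$ of the positive-frequency part of $\mathbf A_{\mathbf F}$ satisfies $B(u)\lesssim B(\mathbf F)$. Also $\|u\|\lesssim\|\mathbf F\|$. The complex conjugate of the negative-frequency part is treated in the same way. Theorem 3 now gives the inequality in (a). The proof of Theorem 4(b), applied to the unit vectors $\boldsymbol\Psi_z\mathbf a/\|\boldsymbol\Psi_z\mathbf a\|$, gives (b).

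For the lower bounds, fix a unit vector $\mathbf a$ and a large constant $L$. For $\mathbf k\in\mathbf Z^3$ with $|\mathbf k|\le R$, put
$$\boldsymbol\Phi_{\mathbf k}=\boldsymbol\Psi_{(i,L\mathbf k)}\mathbf a,\qquad\ell_{\mathbf k}(\mathbf F)=\langle\boldsymbol\Phi_{\mathbf k},\mathbf F\rangle.$$
Thus $\ell$ takes values in $\mathbf C^D$ with $D\approx R^3$. By (9.2), the Gram matrix of the $\boldsymbol\Phi_{\mathbf k}$ has constant positive diagonal and off-diagonal entries $O((L|\mathbf k-\mathbf k'|)^{-4})$. For large $L$, it and its inverse are bounded uniformly in $R$. Hence $|\ell(\mathbf F)|\lesssim\|\mathbf F\|$. Moreover, each unit vector of $\mathbf C^D$ equals $\ell(\mathbf G)$ for some $\mathbf G=\sum\gamma_{\mathbf k}\boldsymbol\Phi_{\mathbf k}$ with $\|\mathbf G\|\approx|\gamma|\approx1$.

By (9.1), any $\mathbf G=\sum\gamma_{\mathbf k}\boldsymbol\Phi_{\mathbf k}$ equals $\mathbf F_{\mathbf J}$ for $\mathbf J=2R^{-1}1_{[0,R]}(t)\mathbf G$. We estimate this current. The norm $\|\mathbf G(t)\|_2$ is conserved, and (9.2) shows that it is $O(|\gamma|)$ at $t=0$. For $0\le t\le R$ and $|\mathbf x|\ge4LR$, (9.2) also gives $|\mathbf G|\lesssim R^{3/2}|\gamma||\mathbf x|^{-4}$. Using Hölder's inequality inside that ball, we get $\|\mathbf G(t)\|_{4/3}\lesssim R^{3/4}|\gamma|$. Therefore
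$$\|\mathbf J\|_{4/3}\lesssim R^{1/2}|\gamma|,\qquad\text{and by duality}\qquad|\ell(\mathbf F)|\lesssim R^{1/2}\|\mathbf A_{\mathbf F}\|_4.\tag{9.3}$$

For an $N$-term sum $\mathbf V$, only labels in $\mathcal T$ contribute to $\ell_{\mathbf k}(\mathbf V)$. Each contributes a rational function of its parameters, of bounded degree and with nonvanishing denominator. Multiplying by the squared moduli of the denominators gives a polynomial of degree $O(N)$. So Lemma 5 applies with $R\approx(N\log N)^{1/3}$. It provides $\mathbf G$ as above with $|\ell(\mathbf G-\mathbf V)|\ge1/2$ for all $\mathbf V$.

By (9.3), $\|\mathbf A_{\mathbf G-\mathbf V}\|_4\gtrsim R^{-1/2}$ for all $\mathbf V$. The greedy procedure then rules out $\theta>1/3$, as in Theorem 4(d).

Finally, $cR^{-1/2}\mathbf G$ is radiated by a current of norm at most $1$, and has distance $\gtrsim R^{-1/2}$ from every $\mathbf V$. Carry out this construction with $2N$ in place of $N$. The real or the imaginary part of the current then satisfies (c). ∎

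Theorem 5 requires no rest frame for the source, and no smoothness or bounded support. An accuracy $\eta$ in the Gross norm is reached with $O(\eta^{-6-\varepsilon})$ wavelets, once each is allowed its own focus, scale, polarization and velocity. Whether the $\varepsilon$ can be dropped, here or in Theorem 3, remains open.

## References

[1] H. Bahouri and P. Gérard, High frequency approximation of solutions to critical nonlinear wave equations, Amer. J. Math. **121** (1999) 131–175.

[2] N. Bez, S. Kinoshita and S. Shiraki, A note on Strichartz estimates for the wave equation with orthonormal initial data, arXiv:2306.14547. (A survey of the related problem for orthonormal systems.)

[3] J. Bourgain, Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity, Internat. Math. Res. Notices (1998) 253–283.

[4] J. Bourgain and C. Demeter, The proof of the $l^2$ decoupling conjecture, Ann. of Math. **182** (2015) 351–389.

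[5] J. Bourgain and L. Guth, Bounds on oscillatory integral operators based on multilinear estimates, Geom. Funct. Anal. **21** (2011) 1239–1295.

[6] T. Candy, Multi-scale bilinear restriction estimates for general phases, arXiv:1707.08944.

[7] A. Carbery, M. Iliopoulou and H. Wang, Some sharp inequalities of Mizohata–Takeuchi-type, arXiv:2302.11877.

[8] J. Faraut and A. Korányi, *Analysis on Symmetric Cones,* Oxford University Press, 1994.

[9] F. Gonçalves and G. Negro, Local maximizers of adjoint Fourier restriction estimates for the cone, paraboloid and sphere, arXiv:2003.11955.

[10] L. Guth, A. Iosevich, Y. Ou and H. Wang, On Falconer's distance set problem in the plane, Invent. Math. **219** (2020) 779–830.

[11] L. Guth, D. Maldague and H. Wang, Improved decoupling for the parabola, J. Eur. Math. Soc. **26** (2024) 875–917.

[12] T. L. J. Harris, Improved decay of conical averages of the Fourier transform, Proc. Amer. Math. Soc. **147** (2019) 4781–4796.

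[13] G. Kaiser, Wavelet electrodynamics II: Atomic composition of electromagnetic waves, Appl. Comput. Harmon. Anal. **1** (1994) 246–260.

[14] L. Gross, Norm invariance of mass-zero equations under the conformal group, J. Math. Phys. **5** (1964) 687–695.

[15] V. E. Maiorov, On best approximation by ridge functions, J. Approx. Theory **99** (1999) 68–94.

[16] A. Ortiz, A sharp weighted Fourier extension estimate for the cone in $\mathbf R^3$ based on circle tangencies, arXiv:2307.11731.

[17] G. Pisier, Remarques sur un résultat non publié de B. Maurey, Séminaire d'Analyse Fonctionnelle 1980–1981, École Polytechnique, exposé 5.

[18] J. Ramos, A refinement of the Strichartz inequality for the wave equation with applications, Adv. Math. **230** (2012) 649–698.

[19] R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, Duke Math. J. **44** (1977) 705–714.

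[20] T. Tao, The Bochner–Riesz conjecture implies the restriction conjecture, Duke Math. J. **96** (1999) 363–375.

[21] T. Tao, Endpoint bilinear restriction theorems for the cone, and some sharp null form estimates, Math. Z. **238** (2001) 215–268.

[22] H. E. Warren, Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. **133** (1968) 167–178.

[23] T. Wolff, A sharp bilinear cone restriction estimate, Ann. of Math. **153** (2001) 661–698.
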